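\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{que}[dfn]{Question}

\newcommand{\1}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Clusters of Goldbach primes with a square-root exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for all but $O(X^{1/2+\varepsilon})$ even integers $N\le X$, the set of Goldbach primes $\PP\cap(N-\PP)$ has $m$ elements in an interval of length $\exp(O_\varepsilon(m^2\ln m))$. This replaces Akeno's bound of $0.765\ldots$ times the average gap by a constant. The exponent $1/2$ matches the one recently obtained for the Goldbach problem itself.

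The proof transfers the Maynard--Tao method to sparse sets of $N$. It uses the zero-free half-plane for Dirichlet $L$-functions through an estimate of Li and Liu. With classical inputs alone, it gives the same clusters with $O(X(\ln X)^{-A})$ exceptions.
\end{abstract}

\maketitle

\section{Introduction}

Write $\PP$ for the set of primes. Maynard \cite{May} and Tao proved that infinitely many intervals of length $e^{O(m)}$ contain $m$ primes. We consider the same question for the Goldbach primes
$$ \PP(N)=\PP\cap(N-\PP). $$
Some even $N$ have to be excluded, since $\PP(N)$ is not known to be non-empty for all of them. Montgomery and Vaughan \cite{MV} showed that it is empty for $O(X^{1-\delta})$ even $N\le X$, with some $\delta>0$. Using the zero-free half-plane of \cite{OAI}, Pintz and Alth\"ofer \cite{PA} reduced this to $O(X^{7/12+\varepsilon})$, and Li and Liu \cite{LL} to $O(X^{1/2}(\ln X)^{100})$. The exponent $1/2$ is the one that Hardy and Littlewood derived from the generalized Riemann hypothesis.

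For almost all even $N$, the average gap in $\PP(N)$ is about $\mathfrak S(N)^{-1}(\ln N)^2$, where $\mathfrak S$ is the singular series. Akeno \cite{Ak} considers the least gap between elements of $\PP(N)$ exceeding $N^{1-\epsilon}$, for arbitrary fixed $\epsilon>0$. He writes $\Xi$ for the infimum of the $c$ such that this gap is at most $c$ times the average for almost all even $N$. He writes $\Xi^*$ for the least constant that bounds the gap itself for almost all even $N$, if there is one. Improving the values $5/6$ of Mikawa--Nakamura and $0.8201\ldots$ of Tsuda (see the account in \cite{Ak}), he proved
$$ \Xi\le 0.76542\ldots. $$
He also found bounded gaps when the Goldbach equation is allowed a bounded error, and showed that a direct use of Maynard--Tao weights cannot give the existence of $\Xi^*$.

\begin{dfn}
Let $E_m(X,H)$ be the number of even $N\le X$ for which there are no $p_1<\dots<p_m$ in $\PP(N)\cap[N/3,2N/3]$ with $p_m-p_1\le H$.
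\end{dfn}

\begin{thm}\label{main}
For every $\varepsilon>0$ there is $C=C(\varepsilon)$ such that, for every $m\ge2$,
$$ E_m\bigl(X,\exp(Cm^2\ln m)\bigr)\ll_{m,\varepsilon}X^{1/2+\varepsilon}. $$
\end{thm}

Theorem \ref{main} rests on the recent preprints \cite{OAI,LL}, which enter only through Lemma \ref{LiLiu}. We prove the following weaker form without them.

\begin{thm}\label{classical}
There is an absolute constant $C$ such that, for every $m\ge2$ and $A>0$,
$$ E_m\bigl(X,\exp(Cm^2\ln m)\bigr)\ll_{m,A}X(\ln X)^{-A}. $$
In particular, $\Xi^*$ exists and $\Xi=0$.
\end{thm}

The Maynard--Tao method finds about $\ln K$ primes among $n+h_1,\dots,n+h_K$, and as many among $N-n-h_1,\dots,N-n-h_K$. It gives no reason for the two sets of indices to meet. We therefore take many exceptional integers $N_1,\dots,N_t$ at once, and average
$$ \sum_n f_0(n)f_1(N_1-n)\cdots f_t(N_t-n) $$
over them. We show that the sieve can be applied to any one factor, whatever conditions have been put into the others. A combinatorial lemma then supplies a pattern of $m$ primes that is available on both sides. We record this pattern in one of the factors and repeat, until some pattern occurs twice.

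Matom\"aki and Shao \cite{MS} combined Maynard's weights with a transference principle in the ternary problem, where the patterns need not match. Grimmelt and Ter\"av\"ainen \cite{GT1,GT2} obtained power savings in the binary problem with almost twin primes, and like them we sieve small and large primes separately. Testing against products of dual functions is an idea of Green and Tao \cite{GrT}. Used directly, it would give a power saving that shrinks as $m$ grows. We avoid this loss by Lemma \ref{spec}, which is related to a theorem of Hosseini and Lovett \cite{HL}.

\subsection{Remark on the bounds}
Any reduction of the exponent $1/2$ in Theorem \ref{main} would improve the bound of \cite{LL} for the Goldbach problem. The length of the interval, on the other hand, falls short of the bound $e^{O(m)}$ known for the primes; see Question \ref{Q}. We do not compute a numerical bound for $\Xi^*$, whose conjectured value is $6$.

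\subsection{Organization}
Section \ref{LV} proves a level of distribution for weights built from an arbitrary set of integers $N$. Section \ref{ML} contains a lemma on products of sieves and the combinatorial lemma. In Section \ref{MT} we apply the Maynard--Tao method and prove both theorems.

\subsection{Notation}
\begin{itemize}
\item $\mu,\varphi,\tau$ have their usual meaning, $\Lambda'(n)=\1_\PP(n)\ln n$, $e(\alpha)=e^{2\pi i\alpha}$ and $[K]=\{1,\dots,K\}$.
\item $X$ is an integer tending to infinity along a sequence, and $\LL=\ln X$. Objects not declared fixed may depend on $X$. Implied constants may depend on fixed parameters, unless we say otherwise.
\item A quantity is \emph{negligible} if it is $O(X\LL^{-A})$ for every fixed $A$.
\item $Q=2X$ and $G=\mathbb Z/Q\mathbb Z$. Norms, convolutions and Fourier coefficients $\hat f(\xi)=Q^{-1}\sum_nf(n)e(-n\xi/Q)$ on $G$ refer to the uniform probability measure. $\Pi_\Sigma$ is the orthogonal projection onto the frequencies in $\Sigma$.
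\item $\II=[0.45X,0.65X]\cap\mathbb Z$. Functions supported on $\II$ are also regarded as functions on $G$.
\end{itemize}

For squarefree $q$ we use the normalized Ramanujan sum
$$ \psi_q(n)=\frac{\mu(q)}{\varphi(q)}c_q(n)=\prod_{p\mid q}\frac{1-p\1_{p\mid n}}{p-1}. $$
These functions are orthogonal, $\psi_q^2$ has mean $1/\varphi(q)$, and $\psi_q(n)=1/\varphi(q)$ when $(n,q)=1$.

A function on $\mathbb Z$ has \emph{length} at most $B$ if it is a linear combination of indicators of residue classes whose coefficients have absolute sum at most $B$. Length is submultiplicative. In a sum over an interval, such a function can be replaced by its mean with an error $O(B)$.

\section{Level of distribution}\label{LV}

Fix $0<\varepsilon\le1/10$, $0<\theta\le\varepsilon/20$ and positive integers $K,t,b$. Put
$$ \gamma=\frac{\theta}{(t+1)(4b+8)},\qquad z=X^\gamma,\qquad P=\prod_{p\le z}p,\qquad R=X^{(1-\varepsilon)/4}. $$

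We treat the primes up to $z$ by the Brun--Hooley sieve \cite{FH}. Let $\omega_\ell(y)$ count the primes in $(z^{2^{-\ell}},z^{2^{1-\ell}}]$ that divide $y$. Let $\omega=\sum_{\ell\ge1}\omega_\ell$ and
$$ \nu(y)=\prod_{\ell\ge1}\ \sum_{0\le j\le2(b+\ell)}(-1)^j\binom{\omega_\ell(y)}{j}. $$
The $\ell$-th factor is $1$ if $\omega_\ell(y)=0$, and is $\binom{\omega_\ell(y)-1}{2(b+\ell)}$ otherwise. Hence $0\le\nu\le2^\omega$. Also $\nu(y)$ is a sum over $s\mid(y,P)$ with $s\le z^{4b+8}$, with coefficients $0,\pm1$. So $\nu(\prod_{i\le K}(n+h_i))$ has length at most $X^{\theta/(t+1)+o(1)}$, uniformly in the $h_i$.

Call $d\ge1$ \emph{rough} if it is squarefree and coprime to $P$. An integer $0<|n|\le X^{O(1)}$ has $O(1)$ rough divisors, and $\sum 1/\varphi(d)\ll1$ over rough $d\le X$. A \emph{rough weight of level $D\le X$} is a function
$$ w(n_1,\dots,n_K)=\sum_{\substack{d_1\cdots d_K\le D\\ d_i\text{ rough}}}\lambda_{d_1,\dots,d_K}\prod_i\1_{d_i\mid n_i} $$
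with real coefficients of size $O(1)$. Its mean over $\mathbb Z^K$ is
$$ \langle w\rangle=\sum\frac{\lambda_{d_1,\dots,d_K}}{d_1\cdots d_K}. $$
Replacing $\1_{d_i\mid n_i}$ by $\psi_{d_i}(n_i)$ in the definition again gives a rough weight of level $D$. Rough weights can be multiplied, and their levels then multiply.

Given fixed distinct integers $h_1,\dots,h_K$, we write
$$ w[n]=w(n+h_1,\dots,n+h_K),\qquad V(n)=\1_\II(n)\,\nu\Bigl(\prod_i(n+h_i)\Bigr). $$
The function $w[n]$ is bounded on $\II$ and has length at most $DX^{o(1)}$.

We approximate $\Lambda'$ by a factored form of Heath-Brown's model \cite{HB}:
$$ \Lambda^\sharp=\Lambda^\flat\Lambda^\natural,\qquad \Lambda^\flat=\sum_{s\mid P,\ s\le R}\psi_s,\qquad \Lambda^\natural=\sum_{d\le R,\ d\text{ rough}}\psi_d . $$
Both factors have length at most $RX^{o(1)}$, and
\begin{equation}\label{flat}
|\Lambda^\flat(y)|\le\prod_{p\le z}(1+|\psi_p(y)|)\le\frac P{\varphi(P)}2^{\omega(y)}.
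\end{equation}
We have $\Lambda^\sharp=\sum_{q\in\mathcal Q}\psi_q$, where $\mathcal Q\subseteq[1,R^2]$ contains every squarefree $q\le R$.

For non-empty $E\subseteq G$, define the self-adjoint operator
$$ T_Eg(n)=\frac1{|E|}\sum_{N\in E}g(N-n). $$
Call $g:G\to\mathbb R$ \emph{moderate} if $\|g\|_\infty\le\exp(O(\LL/\ln\LL))$ and $\|g\|_p\le\LL^{O_p(1)}$ for every fixed finite $p$. This property is preserved by products and by $T_E$. It holds whenever $|g(n)|\le\1_\II(n)(\LL\prod_i\tau(n+h_i))^{O(1)}$.

\begin{thm}\label{level}
Let $\EE\subseteq[X,1.1X]\cap\mathbb Z$, and assume one of the following.
\begin{itemize}
\item[(A)] $|\EE|\gg X^{1/2+\varepsilon}$, and $\theta$ is small enough in terms of $\varepsilon$ alone.
\item[(B)] $|\EE|\gg X\LL^{-B}$ for some fixed $B$.
\end{itemize}
After passing to a subsequence of $X$, there are non-empty $E_1,\dots,E_t\subseteq\EE$ with the following property. Let $h_1,\dots,h_K$ be fixed distinct integers, let $U=\prod_{j\le t}T_{E_j}g_j$ with $g_j$ moderate, and let $w$ be a rough weight of level $X^{4\theta}$. Then, up to a negligible error,
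\begin{equation}\label{lev1}
\sum_nU(n)V(n)w[n]=\langle w\rangle\sum_nU(n)V(n).
\end{equation}
If $w$ does not depend on $n_i$, then also, up to a negligible error,
\begin{equation}\label{lev2}
\sum_nU(n)V(n)w[n]\Lambda'(n+h_i)=\langle w\rangle\sum_nU(n)V(n)\Lambda^\flat(n+h_i).
\end{equation}
\end{thm}

\subsection{Preliminaries}

\begin{lem}\label{auto}
Let $w$ be a rough weight of level $X^{4\theta}R$ with $\langle w\rangle=0$. Let $f(n)$ be $V(n)w[n]$ or $V(n)\Lambda^\flat(n+h_i)w[n]$. If $|s|\le X$ and $s$ is not of the form $h_j-h_{j'}$, then
$$ \sum_nf(n)f(n+s)\ll X^{1-\gamma+o(1)}. $$
\end{lem}

\begin{proof}
Write $f(n)=\1_\II(n)a(n)w[n]$, where $a$ has period $P$. The function $a(n)a(n+s)w[n]w[n+s]$ has length at most $X^{10\theta+o(1)}R^4\le X^{1-\varepsilon/2+o(1)}$, so it suffices to bound its mean. By the Chinese remainder theorem, this is the mean of $a(n)a(n+s)$ times that of $w[n]w[n+s]$. The first is bounded by the mean of $a^2$, which is $\LL^{O(1)}$ by \eqref{flat} and $\nu\le2^\omega$.

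Put $h_{K+j}=h_j+s$, so that $h_1,\dots,h_{2K}$ are distinct. The second mean is $\sum_{\mathbf d}\lambda_{\mathbf d}\delta(\mathbf d)$. Here $\mathbf d$ runs over $2K$-tuples, $\lambda_{\mathbf d}\ll1$, and $\delta(\mathbf d)$ is the density of the $n$ with $d_j\mid n+h_j$ for all $j$. We compare this with
$$ \sum_{\mathbf d}\frac{\lambda_{\mathbf d}}{d_1\cdots d_{2K}}=\langle w\rangle^2=0. $$
The terms agree when the $d_j$ are pairwise coprime. The other tuples contribute $\ll\sum_{p>z}p^{-2}\ll1/z$ to the displayed sum.

If such a tuple has $\delta(\mathbf d)\ne0$, then $\delta(\mathbf d)=1/d$, where $d\le X$ is its least common multiple. Each $d$ arises from $O(1)$ tuples. Moreover $d$ is divisible by one of the $O(1)$ primes $p>z$ that divide $\prod_{j<j'\le 2K}(h_j-h_{j'})$. These terms also contribute $O(1/z)$.
\end{proof}

The next two lemmas are used only in case (A). By \cite[Theorem 1.1]{OAI}, no Dirichlet $L$-function vanishes in $\Re s>7/8$. Given this, the first estimate below is \cite[Theorem 1]{LL}, and the second is established in the proof of \cite[Proposition 4.1]{LL}.

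\begin{lem}[Li--Liu]\label{LiLiu}
There are constants $c_0\in(4/9,9/20)$ and $c_1>0$, and a fixed $\varpi\in C_c^\infty((0,1))$ equal to $1$ on $[1/8,7/8]$, for which the following holds. Let $Y=X^{c_0}$. Let $\mathfrak M$ be the union of the arcs $\|\alpha-a/q\|\le Y/(qX)$ with $q\le Y$ and $(a,q)=1$, and let $\mathfrak m$ be its complement in $\mathbb R/\mathbb Z$. Put
$$ S(\alpha)=\sum_n\varpi(n/X)\Lambda'(n)e(n\alpha),\qquad S_0(\alpha)=\sum_n\varpi(n/X)e(n\alpha). $$
Let $S^*(\alpha)=\frac{\mu(q)}{\varphi(q)}S_0(\alpha-a/q)$ on the arc around $a/q$, and $S^*=0$ on $\mathfrak m$. Then
$$ \int_{\mathfrak m}|S|^4\ll X^{5/2}\LL^{100},\qquad\int_{\mathfrak M}|S-S^*|^2\ll X^{1-c_1}. $$
\end{lem}

\begin{lem}\label{large}
Let $D(\alpha)=\sum_n\varpi(n/X)(\Lambda'-\Lambda^\sharp)(n)e(n\alpha)$. There is $c>0$, depending only on $\varepsilon$, such that for every $\Sigma\subseteq G$ with $|\Sigma|\le X^{1/2-\varepsilon+o(1)}$,
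$$ \sup_\alpha\sum_{\xi\in\Sigma}|D(\alpha-\xi/Q)|^2\ll X^{2-c}. $$
\end{lem}

\begin{proof}
We have $D=S-S^\sharp$, where
$$ S^\sharp(\alpha)=\sum_{q\in\mathcal Q}\frac{\mu(q)}{\varphi(q)}\sum_{(a,q)=1}S_0(\alpha-a/q). $$
Since $S_0(\alpha)\ll_AX(1+X\|\alpha\|)^{-A}$ and $Y/R\ge X^{1/6}$, the terms with $q\le R$ contribute $O(1)$ to $S^\sharp-S^*$. Thus
$$ |S^\sharp(\alpha)-S^*(\alpha)|\le\sum_{R<q\le X^{1/2}}\sum_{(a,q)=1}\frac{|S_0(\alpha-a/q)|}{\varphi(q)}+O(1). $$
These fractions are $1/X$-separated, so $\sum_{a,q}|S_0(\alpha-a/q)|\ll X$. Also $\int|S_0|\ll1$. H\"older's inequality gives
$$ \int_0^1|S^\sharp-S^*|^4\ll X^3\sum_{q>R}\varphi(q)^{-3}\ll X^{5/2+\varepsilon/2}. $$

Let $\Omega$ be the union of the disjoint arcs of length $1/Q$ centred at the points $\alpha-\xi/Q$. Its measure is at most $X^{-1/2-\varepsilon+o(1)}$. Write
$$ D=(S-S^*)\1_{\mathfrak M}+S\1_{\mathfrak m}+(S^*-S^\sharp). $$
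Lemma \ref{LiLiu} and the Cauchy--Schwarz inequality give
$$ \int_\Omega|D|^2\ll X^{1-c_1}+(|\Omega|X^{5/2+\varepsilon/2})^{1/2}\ll X^{1-3c},\qquad 3c=\min(c_1,\varepsilon/5). $$
Comparing $|D|^2$ at the centre of each arc with its average there, we bound the sum in the lemma by $Q\int_\Omega|D|^2+2\int_\Omega|DD'|$. Since $\int_0^1|D'|^2\le X^{3+o(1)}$, the result follows.
\end{proof}

In case (B) we use the following instead.

\begin{lem}\label{BV}
For fixed $C$, uniformly in $\alpha$ and in intervals $\mathcal J\subseteq[X/4,X]$, the following sum is negligible:
$$ \sum_{d\le X^{1/40}}\tau(d)^C\max_l\Bigl|\sum_{\substack{n\in\mathcal J\\ n\equiv l\bmod d}}(\Lambda'-\Lambda^\sharp)(n)e(n\alpha)\Bigr|. $$
\end{lem}

\begin{proof}
We argue as in \cite[Section 2]{Ak}. We have $\Lambda^\sharp(n)=\sum_{r\mid n,\,r\le R^2}\lambda_r$ with $\lambda_r\ll\LL^2$. So the inner sum is $O(X\tau(d)\LL^3/d)$, and by the Cauchy--Schwarz inequality we may take $C=0$. Given $A$, take $B$ large, and choose $(a,q)=1$ with $q\le X\LL^{-B}$ and $|\alpha-a/q|\le\LL^B/(qX)$.

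Suppose that $q>\LL^B$. For $x\asymp X$ we have the known estimate
$$ \sum_{d\le x^{1/4}}\max_{(l,d)=1}\Bigl|\sum_{\substack{n\le x\\ n\equiv l\bmod d}}\Lambda(n)e(n\alpha)\Bigr|\ll X\LL^{-A}; $$
see \cite[Lemma 2]{Bal} and \cite[Lemma 2.8]{Ak}. This handles $\Lambda'$, since proper prime powers and non-reduced classes are negligible. The contribution of $\Lambda^\sharp$ is
$$ \ll\LL^2\sum_{s\le X^{3/5}}\tau(s)^2\min\Bigl(\frac Xs,\frac1{\|s\alpha\|}\Bigr)\ll\LL^{O(1)}X^{1/2}\Bigl(\frac Xq+X^{3/5}+q\Bigr)^{1/2}\ll X\LL^{-A}. $$

Suppose that $q\le\LL^B$. On a class modulo $d$, the function $\psi_r$ has mean zero unless $r\mid d$. Hence, for $d\le R$,
$$ \sum_{\substack{n\le x\\ n\equiv l\bmod d}}\Lambda^\sharp(n)=\frac xd\prod_{p\mid d}(1+\psi_p(l))+O(X^{1/2})=\frac{x\1_{(l,d)=1}}{\varphi(d)}+O(X^{1/2}). $$
Split the inner sum into classes modulo $[d,q]$, remove $e(n(\alpha-a/q))$ by partial summation, and apply the Bombieri--Vinogradov theorem.
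\end{proof}

\subsection{The large spectrum}

Put
$$ \chi_E(\xi)=\frac1{|E|}\sum_{N\in E}e(N\xi/Q),\qquad\Spec_\rho(E)=\{\xi\in G:|\chi_E(\xi)|\ge\rho\}. $$
Then $\widehat{T_Eg}(\xi)=\chi_E(-\xi)\hat g(-\xi)$, and $\sum_\xi|\chi_E(\xi)|^2=Q/|E|$.

For non-empty $\Delta,\Gamma\subseteq G$, define the kernel
$$ \kk_{\Delta,\Gamma}(n)=\frac1{|\Gamma|}\sum_{\xi\in\Delta+\Gamma}\sum_{\eta\in\Gamma}e((\xi-\eta)n/Q). $$
Its Fourier coefficients lie in $[0,1]$, equal $1$ on $\Delta$, and vanish outside $\Delta+\Gamma-\Gamma$. Moreover
\begin{equation}\label{kernel}
\|\kk_{\Delta,\Gamma}\|_1\le(|\Delta+\Gamma|/|\Gamma|)^{1/2},\qquad\|\kk_{\Delta,\Gamma}\|_\infty\le|\Delta+\Gamma|,
\end{equation}
the first bound being a consequence of the Cauchy--Schwarz inequality.

\begin{lem}\label{spec}
Let $\EE\subseteq G$ be non-empty, and let $\rho=X^{-o(1)}\le1$. After passing to a subsequence, there are non-empty $E_1,\dots,E_t\subseteq\EE$ and $\Sigma,\Gamma\subseteq G$ with
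$$ |\Sigma+\Gamma|\le X^{o(1)}|\Gamma|,\qquad|\Gamma|\le X^{1+o(1)}/|\EE|, $$
such that every $U=\prod_jT_{E_j}g_j$ satisfies $\|U-\Pi_\Sigma U\|_2\le\rho\prod_j\|g_j\|_\infty$.
\end{lem}

\begin{proof}
Let $X^{s_X(\delta)}$ be the maximum of $|\Spec_{X^{-\delta}}(E)|$ over $E\subseteq\EE$ with $|E|\ge X^{-\delta}|\EE|$. Then $s_X(\delta)\in[0,2]$ is non-decreasing in $\delta$. Pass to a subsequence on which $s_X(1/n)$ converges for every $n$. The limits decrease to some $\sigma$ as $n\to\infty$. Therefore
\begin{equation}\label{max}
|\Spec_{\rho'}(E)|\le X^{\sigma+o(1)}\quad\text{if }\rho'=X^{-o(1)},\ E\subseteq\EE,\ |E|\ge X^{-o(1)}|\EE|.
\end{equation}
Letting $n$ grow slowly with $X$, we find $\rho_0=X^{-o(1)}$ and $E_0\subseteq\EE$ with $|E_0|\ge\rho_0|\EE|$, such that $\Gamma_0=\Spec_{\rho_0}(E_0)$ has size $X^{\sigma+o(1)}$. By Parseval's identity, $|\Gamma_0|\le\rho_0^{-3}Q/|\EE|$.

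We first construct $\Gamma$, starting from an observation of Bourgain (see \cite{HL}). For $\eta\in\Gamma_0$ choose $|c_\eta|=1$ with $c_\eta\chi_{E_0}(\eta)\ge\rho_0$. Then
$$ \rho_0^2|\Gamma_0|^2\le\frac1{|E_0|}\sum_{N\in E_0}\Bigl|\sum_{\eta\in\Gamma_0}c_\eta e(N\eta/Q)\Bigr|^2\le\sum_{\eta,\eta'\in\Gamma_0}|\chi_{E_0}(\eta-\eta')|. $$
So at least $\rho_0^2|\Gamma_0|^2/2$ pairs have their difference in $\Spec_{\rho_0^2/2}(E_0)$. By \eqref{max} and the Cauchy--Schwarz inequality, $\eta_1-\eta_2=\eta_3-\eta_4$ has at least $X^{-o(1)}|\Gamma_0|^3$ solutions in $\Gamma_0$. The Balog--Szemer\'edi--Gowers theorem, whose bounds are polynomial, gives $\Gamma\subseteq\Gamma_0$ with both $|\Gamma|$ and $|\Gamma-\Gamma|$ equal to $X^{\sigma+o(1)}$. The Pl\"unnecke--Ruzsa inequality then bounds the iterated sumsets:
\begin{equation}\label{PR}
|a\Gamma-a'\Gamma|\le X^{o(1)}|\Gamma|\qquad\text{for fixed }a,a'.
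\end{equation}
See \cite[Sections 2.5 and 6.5]{TV} for these two results.

We claim that for any $\rho'=X^{-o(1)}\le1$ there are non-empty $E\subseteq E_0$ and $\mathcal Y\subseteq G$ with
\begin{equation}\label{cover}
\Spec_{\rho'}(E)\subseteq\mathcal Y+\Gamma-\Gamma,\qquad|\mathcal Y|\le X^{o(1)}.
\end{equation}
Let $\Theta(N)=|\Gamma|^{-1}\sum_{\eta\in\Gamma}c_\eta e(N\eta/Q)$. We have $|\Theta|\le1$, and the average of $\Theta$ on $E_0$ is at least $\rho_0$. So $|\Theta|\ge\rho_0/2$ on a proportion at least $\rho_0/2$ of $E_0$. Put $\delta=\rho_0\rho'/8$, and cut the unit disc into $O(\delta^{-2})$ cells of diameter at most $2\delta$. The pigeonhole principle gives $E\subseteq E_0$ with $|E|\ge X^{-o(1)}|\EE|$, and $\zeta$ with $|\zeta|\ge\rho_0/2$, such that $|\Theta-\zeta|\le2\delta$ on $E$.

For every $\xi\in\Spec_{\rho'}(E)$ we now have
$$ \frac1{|\Gamma|}\sum_{\eta\in\Gamma}|\chi_E(\xi+\eta)|\ge\Bigl|\frac1{|E|}\sum_{N\in E}\Theta(N)e(N\xi/Q)\Bigr|\ge|\zeta|\rho'-2\delta\ge2\delta. $$
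Thus $\xi+\Gamma$ has at least $\delta|\Gamma|$ elements in $\Spec_\delta(E)$. Take a maximal $\mathcal Y\subseteq\Spec_{\rho'}(E)$ for which the translates $\xi+\Gamma$, $\xi\in\mathcal Y$, are disjoint. Maximality gives the inclusion in \eqref{cover}, and \eqref{max} gives the bound for $|\mathcal Y|$.

We apply the claim for $j=1,\dots,t$ in turn, with $\rho'=\rho_j=\rho/(tA_1\cdots A_{j-1})$. It yields $E_j$, and we put
$$ \Delta_j=\Spec_{\rho_j}(E_j),\qquad A_j=(|\Delta_j+\Gamma|/|\Gamma|)^{1/2}. $$
By \eqref{PR} and \eqref{cover} we have $1\le A_j\le X^{o(1)}$, so the process can continue. Let $\Sigma$ be the sumset of the $t$ sets $\Delta_j+\Gamma-\Gamma$. The same two bounds give $|\Sigma+\Gamma|\le X^{o(1)}|\Gamma|$.

Finally, let $\|g_j\|_\infty\le1$, $f_j=T_{E_j}g_j$ and $F_j=\kk_{\Delta_j,\Gamma}*f_j$. Then $\|f_j\|_\infty\le1$, $\|F_j\|_\infty\le A_j$ and $\|f_j-F_j\|_2\le\rho_j$. The frequencies of $F_1\cdots F_t$ lie in $\Sigma$, and
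\[ \|f_1\cdots f_t-F_1\cdots F_t\|_2\le\sum_j\|F_1\cdots F_{j-1}(f_j-F_j)f_{j+1}\cdots f_t\|_2\le\rho.\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{level}}

It suffices to show that $\sum_nU(n)f(n)$ is negligible for each of the moderate functions
\begin{align*}
f_1(n)&=V(n)(w[n]-\langle w\rangle),\\
f_2(n)&=V(n)\Lambda^\flat(n+h_i)\bigl(w[n]\Lambda^\natural(n+h_i)-\langle w\rangle\bigr),\\
f_3(n)&=V(n)w[n](\Lambda'-\Lambda^\sharp)(n+h_i).
\end{align*}
In $f_2$ the weight $w$ does not depend on $n_i$, so $\langle w\Lambda^\natural(n_i)\rangle=\langle w\rangle$. Hence Lemma \ref{auto} applies to both $f_1$ and $f_2$.

In case (A), apply Lemma \ref{spec} with $\rho=\exp(-\LL/\sqrt{\ln\LL})$. Then $|\Sigma|\le|\Sigma+\Gamma|\le X^{1/2-\varepsilon+o(1)}$, and
$$ \frac1Q\Bigl|\sum_nU(n)f(n)\Bigr|\le\rho\exp(O(\LL/\ln\LL))+\|U\|_2\|\Pi_\Sigma f\|_2. $$
So we only need a power saving for $\|\Pi_\Sigma f\|_2$. For $f=f_1,f_2$, let $\kk=\kk_{\Sigma,\Gamma}$. By Lemma \ref{auto} and \eqref{kernel},
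\begin{align*}
\|\Pi_\Sigma f\|_2^2&\le\sum_\xi\hat\kk(\xi)|\hat f(\xi)|^2=\frac1{Q^2}\sum_s\kk(s)\sum_nf(n)f(n+s)\\
&\ll\|\kk\|_1X^{-\gamma+o(1)}+\|\kk\|_\infty X^{-1+o(1)}\ll X^{-\gamma+o(1)}.
\end{align*}
Here the term with $\|\kk\|_\infty$ accounts for the $O(1)$ shifts $s=h_j-h_{j'}$.

For $f_3$, expand $\1_\II$ into characters modulo $Q$, at a cost $O(\LL)$. Expand each residue class occurring in $\nu$ and $w$ into additive characters. This gives
$$ f_3(n)=\sum_ra_re(n\alpha_r)\,\varpi\Bigl(\frac{n+h_i}X\Bigr)(\Lambda'-\Lambda^\sharp)(n+h_i),\qquad\sum_r|a_r|\le X^{5\theta+o(1)}. $$
By Lemma \ref{large} and the triangle inequality, $\|\Pi_\Sigma f_3\|_2\le X^{5\theta-c/2+o(1)}$. This is enough when $\theta\le c/20$.

In case (B), take every $E_j$ equal to $\EE$. By the Cauchy--Schwarz inequality, $\sum_\xi|\widehat{T_\EE g_j}(\xi)|\le(Q/|\EE|)^{1/2}\|g_j\|_2$, and hence $\sum_\xi|\hat U(\xi)|\le\LL^{O(1)}$. So we only need $\|\hat f\|_\infty\ll\LL^{-A}$ for every $A$. For $f_1,f_2$ this follows from Lemma \ref{auto}, because
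$$ |\hat f(\xi)|^2\le Q^{-2}\sum_s\Bigl|\sum_nf(n)f(n+s)\Bigr|. $$
On $\II$, the function $V(n)w[n]$ is a combination of classes to moduli $d\le X^{5\theta}\le X^{1/40}$, and the coefficients for each $d$ have absolute sum $\ll\tau(d)^{O(1)}$. So the bound for $f_3$ follows from Lemma \ref{BV}. \qed

\section{Main Lemmas}\label{ML}

\subsection{Correlation of the preliminary sieves}

On integers coprime to $P$, the function $\Lambda^\flat$ equals
\begin{equation}\label{kappa}
\kappa=\sum_{s\mid P,\ s\le R}\frac1{\varphi(s)}\ge\frac P{2\varphi(P)}.
\end{equation}
To see the inequality, give $s\mid P$ the probability $\varphi(P)/(P\varphi(s))$. Then $\ln s$ has mean $\sum_{p\le z}(\ln p)/p\le\frac12\ln R$, and Markov's inequality applies. The next lemma will allow us to compare $\Lambda^\flat$ with $\kappa$ in \eqref{lev2}.

\begin{lem}\label{joint}
Let $a_{ij}$, for $1\le i\le K$ and $0\le j\le t$, be integers that do not cover all classes modulo any prime. Let $W(n)=\prod_j\nu(\prod_i(n+a_{ij}))$, and let $\mathcal J$ be an interval of at least $X/11$ integers. For large $X$, uniformly in these data, we have $\sum_{n\in\mathcal J}W(n)\gg X\LL^{-K(t+1)}$ and
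$$ \sum_{n\in\mathcal J}W(n)\Bigl(\frac{\Lambda^\flat(n+a)}\kappa-1\Bigr)^2\le C_04^{-b}\sum_{n\in\mathcal J}W(n) $$
whenever $a$ is one of the $a_{ij}$. Here $C_0$ depends only on $K$ and $t$.
\end{lem}

\begin{proof}
Both summands have length at most $X^{\theta+o(1)}R^2\le X^{2/3}$, so it suffices to treat their means over $n\bmod P$. Evaluate $\omega_\ell$ and $\omega$ at $\prod_{i,j}(n+a_{ij})$. The $\omega_\ell$ are then independent random variables. The $a_{ij}$ occupy at most $\min(K(t+1),p-1)$ classes modulo $p$. So Mertens' theorem gives
$$ \Pr(\omega_\ell=0)\gg1,\qquad\mathbb E\,2^{(t+4)\omega_\ell}\ll1,\qquad\delta:=\Pr(\omega=0)\gg\LL^{-K(t+1)}, $$
with constants depending only on $K,t$. The mean of $W$ is at least $\delta$.

If $W(n)\ne0$, then each $\omega_\ell$ is either $0$ or larger than $2(b+\ell)$. Also $W\le2^{(t+1)\omega}$. By \eqref{flat} and \eqref{kappa}, the squared factor is at most $9\cdot4^\omega$, and it vanishes when $\omega=0$. Its product with $W$ is therefore at most
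$$ 9\Bigl(\prod_\ell\bigl(\1_{\omega_\ell=0}+4^{-b-\ell}2^{(t+4)\omega_\ell}\bigr)-\prod_\ell\1_{\omega_\ell=0}\Bigr). $$
This has mean $9\delta\bigl(\prod_\ell(1+O_{K,t}(4^{-b-\ell}))-1\bigr)\ll_{K,t}4^{-b}\delta$.
\end{proof}

\subsection{Intersections of spread families}

This subsection does not involve $X$. All families of sets are assumed to be closed under taking subsets.

\begin{dfn}
A family $\mathcal F$ is \emph{$(r,C)$-spread on} a finite set $I$ if there is a random sequence $(x_1,\dots,x_r)$ of distinct elements of $I$, whose law is invariant under reordering, such that $\{x_1,\dots,x_r\}\in\mathcal F$ always and
$$ \Pr(x_1=y_1,\dots,x_j=y_j)\le(Cj/|I|)^j\qquad(1\le j\le r,\ y_1,\dots,y_j\in I). $$
\end{dfn}

\begin{lem}\label{comb}
For each $C_1\ge1$ there is $C_2$ with the following property. Let $m,M,k,K\ge2$ be integers with
$$ M\ge C_2m^2\ln M,\qquad K>4k(C_1M)^{12}. $$
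Suppose that $\mathcal A$ is $(M,C_1)$-spread on $[K]$, and that $\mathcal B$ is $(2m,C_1)$-spread on every $k$-element subset of $[K]$. Then $\mathcal A\cap\mathcal B$ contains a set of size $m$.
\end{lem}

The first half of the proof is the conditioning argument known as correlation rounding \cite{RT}. The second half adapts the planting proofs of the spread lemma \cite{ALWZ,MNSZ}. We also use Marton's inequality \cite{Mar}: a law $\pi$ on $[K]^L$ can be coupled with a product law $u^{\otimes L}$ so that the expected Hamming distance is at most $(\frac L2\mathrm{KL}(\pi\|u^{\otimes L}))^{1/2}$. Here $\mathrm{KL}$ is relative entropy, and $\mathbf H$ will denote entropy.

\begin{proof}
Put $r=2m$, $C_3=2eC_1$, $L=\lceil2C_3r^2\rceil$ and $D=\ln(C_1M)$. We choose $C_2$ so that the hypothesis implies
\begin{equation}\label{Mlarge}
12DL/M\le(16C_3)^{-2}.
\end{equation}

We first find a law $u$ on $[K]$ such that $L$ independent samples from it nearly form a member of $\mathcal A$. Let $(a_1,\dots,a_M)$ be the random sequence attached to $\mathcal A$, and put
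$$ d_s=\ln K-\mathbf H(a_{s+1}\mid a_1,\dots,a_s)\qquad(0\le s<M). $$
The $d_s$ are non-negative, and by symmetry they are non-decreasing. Their sum is at most $MD$, so $d_s\le2D$ for $s\le M/2$. Since $\lfloor M/2L\rfloor\ge M/4L$, some multiple $s$ of $L$ satisfies $s+L\le M/2$ and $d_{s+L}-d_s\le8DL/M$.

Given $a_1,\dots,a_s$, let $\pi$ be the conditional law of $(a_{s+1},\dots,a_{s+L})$, and let $u$ be its common marginal. The average of $\ln K-\mathbf H(u)$ is $d_s$. The average of $\mathrm{KL}(\pi\|u^{\otimes L})$ is $\sum_{0\le i<L}(d_{s+i}-d_s)$. By Markov's inequality we can fix $a_1,\dots,a_s$ so that
$$ \mathbf H(u)\ge\ln K-6D,\qquad\mathrm{KL}(\pi\|u^{\otimes L})\le24DL^2/M. $$
For $W\in[K]^L$, choose a smallest set $Z(W)\subseteq[L]$ of positions whose deletion leaves distinct entries forming a member of $\mathcal A$. Marton's inequality gives
\begin{equation}\label{Z}
\mathbb E_{W\sim u^{\otimes L}}|Z(W)|/L\le(12DL/M)^{1/2}\le1/(16C_3),
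\end{equation}
by \eqref{Mlarge}.

Next we adapt $\mathcal B$ to $u$. Every set of at most $k$ elements has $u$-measure at most $1/2$. Otherwise $\mathbf H(u)\le\ln2+\frac12\ln(kK)$, contrary to $K>4ke^{12D}$. Draw $k$ elements successively, each from $u$ conditioned to differ from the earlier ones, and let $I$ be the resulting set. For distinct $y_1,\dots,y_j$ we have
$$ \Pr(y_1,\dots,y_j\in I)\le(2k)^ju(y_1)\cdots u(y_j). $$
Given $I$, draw the sequence $(b_1,\dots,b_r)$ attached to $\mathcal B$ on $I$. The unconditional law of $(b_1,\dots,b_j)$ has a symmetric density $\varrho_j$ with respect to $u^{\otimes j}$, and
$$ \varrho_j\le(2C_1j)^j\le C_3^jj!. $$

Now choose a uniformly random $r$-element set $J\subseteq[L]$, and a uniformly random $i\in J$. Form $W\in[K]^L$ by writing $b_1,\dots,b_r$ in the positions $J$, and independent samples from $u$ elsewhere. With respect to the product of $u^{\otimes L}$ and the uniform law on $[L]$, the pair $(W,i)$ has density
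$$ \mathcal R(W,i)=\mathbb E_{J\ni i}\,\varrho_r(W_J). $$
Let $J,J'$ be independent uniform $r$-sets containing $i$. If $|J\cap J'|=j$, then the mean of $\varrho_r(W_J)\varrho_r(W_{J'})$ under $u^{\otimes L}$ equals that of $\varrho_j^2$, which is at most $C_3^jj!$. Also
$$ \Pr(|J\cap J'|=j)\le\binom{r-1}{j-1}\Bigl(\frac rL\Bigr)^{j-1}\le\frac{(2C_3)^{1-j}}{(j-1)!}. $$
So $\mathcal R^2$ has mean at most $C_3\sum_{j\ge1}j2^{1-j}=4C_3$.

By \eqref{Z} and the Cauchy--Schwarz inequality, our random pair has $i\in Z(W)$ with probability at most $1/2$. Hence some outcome has $|J\setminus Z(W)|\ge r/2=m$. The entries in these positions form a member of both families.
\end{proof}

\section{Maynard--Tao method}\label{MT}

Put $\beta=\frac{\varphi(P)}P\LL$. By Mertens' theorem, $1/(2\gamma)\le\beta\le1/\gamma$ for large $X$.

\begin{dfn}\label{wd}
A probability measure $\pp$ on $\II$ is \emph{well distributed} for $h_1,\dots,h_K$ if every rough weight $w\ge0$ of level $X^{4\theta}$ satisfies
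\begin{equation}\label{wd1}
\sum_n\pp(n)w[n]=\langle w\rangle+o(1)
\end{equation}
and, when $w$ does not depend on $n_i$,
\begin{equation}\label{wd2}
\sum_n\pp(n)w[n]\1_\PP(n+h_i)\ge\frac{\langle w\rangle}{4\beta}-o(1).
\end{equation}
\end{dfn}

We write the weights of \cite{May} in terms of Ramanujan sums, as suggested in \cite[Section 5]{Ak}. The bound \eqref{upper} below uses the device of Banks, Freiberg and Maynard \cite{BFM} for prime pairs.

\begin{lem}\label{sieve}
Let $C_1=10^6\theta^{-3}$, and let $b$ be large in terms of $K$ and $\theta$. Let $r\ge1$ and $I\subseteq[K]$, with $k=|I|\ge e^{C_1r}$. There is a rough weight $w_I\ge0$ of level $X^{2\theta}$, with $\langle w_I\rangle\le1$, such that the following holds. If $\pp$ is well distributed and $X$ is large, then
$$ \mathcal F(\pp,I)=\Bigl\{S\subseteq I:\sum_n\pp(n)w_I[n]\prod_{i\in S}\1_\PP(n+h_i)\ge4^{-K}\Bigr\} $$
is $(r,C_1)$-spread on $I$.
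\end{lem}

\begin{proof}
From $\sum_{q\le y}\mu(q)^2/\varphi(q)\ge\ln y$ we obtain
\begin{equation}\label{mass}
\sum_{d\le X^x,\ d\text{ rough}}\frac1{\varphi(d)}\ge\beta x\qquad(x>0).
\end{equation}
Let $J$ be the least positive integer with $2^J\ge4kJ$, and let $Z=\sum_{\ell=1}^J2^\ell$. Then $J\ge\ln k$ and $4kJ\le Z\le16kJ$. For $\ell\in[J]$, put $\pi_\ell=2^\ell/Z$ and $x_\ell=2^{-\ell}\theta$.

Since $b$ is large, $\beta x_J\ge3$. The terms of \eqref{mass} with $d>1$ are $o(1)$. Working from $\ell=J$ down to $\ell=1$, we can therefore choose disjoint sets $\mathcal D_\ell$ of rough numbers in $(1,X^{x_\ell}]$ with
$$ a_\ell:=\sum_{d\in\mathcal D_\ell}\frac1{\varphi(d)}=\frac{\beta x_\ell}4+o(1). $$
The functions $u_\ell=a_\ell^{-1/2}\sum_{d\in\mathcal D_\ell}\psi_d$ are orthonormal. They take the value $a_\ell^{1/2}$ at $1$ and at every prime above $X^\theta$. Define
$$ F=\sum_{\substack{(\ell_i)\in[J]^I\\ \sum_ix_{\ell_i}\le\theta}}\ \prod_{i\in I}\pi_{\ell_i}^{1/2}u_{\ell_i}(n_i),\qquad w_I=F^2. $$
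Then $\langle w_I\rangle\le1$. Put $\sigma=\sum_\ell(\pi_\ell a_\ell)^{1/2}$ and
$$ \lambda=\frac{k\sigma^2}\beta=\frac{\theta kJ^2}{4Z}+o(1)\ge\frac{\theta J}{65}\ge72r. $$

Let $F_S$ be obtained from $F$ by setting $n_i=1$ for $i\in S$. The coefficient of $\prod_{i\in I\setminus S}\pi_{\ell_i}^{1/2}u_{\ell_i}(n_i)$ in $F_S$ lies in $[0,\sigma^{|S|}]$. When $|S|=1$, it equals $\sigma$ as soon as $\sum_{i\in I\setminus S}x_{\ell_i}\le\theta/2$. If the $\ell_i$ are independent with law $\pi$, this condition has probability at least $1/2$, because $k\sum_\ell\pi_\ell x_\ell\le\theta/4$. Hence
$$ \langle F_S^2\rangle\le\sigma^{2|S|},\qquad\langle F_{\{i\}}^2\rangle\ge\sigma^2/2. $$

Let $A(n)=\{i\in I:n+h_i\in\PP\}$ and $\mathbf q(n)=\pp(n)w_I[n]$. By \eqref{wd1}, $\mathbf q$ has total mass at most $2$. If $S\subseteq A(n)$, then $F[n]=F_S[n]$. So \eqref{wd2} gives
\begin{equation}\label{lower}
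\sum_n\mathbf q(n)|A(n)|\ge\lambda/9.
\end{equation}
For $|S|=j\ge1$, let $v$ be the sum of $\psi_d$ over rough $d\le X^{\theta/j}$, normalized so that $v(1)=1$. By \eqref{mass}, $v^2$ has mean at most $j/(\beta\theta)$. Applying \eqref{wd1} to $F_S^2\prod_{i\in S}v(n_i)^2$, we get
\begin{equation}\label{upper}
\mathbf q\{n:S\subseteq A(n)\}\le2\Bigl(\frac{j\lambda}{\theta k}\Bigr)^j.
\end{equation}

The cases $j=1,2$ give $\sum_n\mathbf q(n)|A(n)|^2\le10\lambda^2/\theta^2$. By \eqref{lower} and the Cauchy--Schwarz inequality, the $n$ with $|A(n)|\ge\lambda/36$ have mass at least $\theta^2/3240$. Discard those $n$ for which the value $A(n)$ is taken on a set of mass less than $4^{-K}$. This costs at most $2^{-k}$, so a mass of at least $\theta^2/4000$ remains. Each remaining $n$ has $A(n)\in\mathcal F(\pp,I)$.

Choose a remaining $n$ with probability proportional to $\mathbf q(n)$, and then a uniformly random sequence of $r$ distinct elements of $A(n)$. Since $|A(n)|-r\ge\lambda/72$, the bound \eqref{upper} shows that the first $j$ elements take prescribed values with probability at most
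\[ \frac{8000}{\theta^2}\Bigl(\frac{j\lambda}{\theta k}\Bigr)^j\Bigl(\frac{72}\lambda\Bigr)^j\le\Bigl(\frac{C_1j}k\Bigr)^j.\qedhere \]
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{classical}}

For Theorem \ref{main}, we may assume $\varepsilon\le1/10$, and we take $\theta=\theta(\varepsilon)$ as in case (A) of Theorem \ref{level}. For Theorem \ref{classical}, we take $\varepsilon=1/10$ and $\theta=1/200$. With $C_1$ as in Lemma \ref{sieve}, put
$$ M=\lceil C_4m^2\ln m\rceil,\quad k=\lceil e^{2C_1m}\rceil,\quad K=\lceil e^{C_1M}\rceil,\quad t=\binom Km+1. $$
Here $C_4=C_4(\theta)$ is so large that the inequalities in Lemma \ref{comb} hold for all $m\ge2$. Then choose $b$ so large that Lemma \ref{sieve} applies and
\begin{equation}\label{b}
C_04^{-b}\le4^{-Kt}/5.
\end{equation}

As in \cite[Section 5]{Ak}, let $\mathcal H=\{h_1,\dots,h_K\}$ consist of the squares of the first $K$ primes above $2K$. These numbers are odd, and they occupy fewer than $p/2$ classes modulo every odd prime $p$. So for even $N$, the set $\mathcal H\cup(\mathcal H-N)$ misses a class modulo every prime. Since $\max\mathcal H\ll(K\ln K)^2$, we have $\max\mathcal H\le H:=\exp(Cm^2\ln m)$ with $C=C(\theta)$.

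Call $N$ exceptional if it is counted by $E_m(\cdot,H)$. If the theorem in question fails, then for infinitely many $X$ the exceptional $N\in[X,1.1X]$ form a set $\EE$ satisfying (A) or (B), respectively. We may assume that $\EE$ lies in one class modulo $\prod_{p\le K(t+1)}p$. Take $E_1,\dots,E_t$ from Theorem \ref{level}, and define
$$ \Phi(f_0,\dots,f_t)=\sum_nf_0(n)\prod_{l=1}^tT_{E_l}f_l(n). $$
For each $0\le l\le t$ we can write $\Phi=\sum_nf_l(n)U_l(n)$, where
$$ U_0=\prod_{l\ge1}T_{E_l}f_l,\qquad U_l=T_{E_l}\Bigl(f_0\prod_{l'\ne0,l}T_{E_{l'}}f_{l'}\Bigr)\quad(l\ge1). $$
If all arguments are moderate, then every $U_l$ has the form required in Theorem \ref{level}, since $T_E1=1$.

We use superscripts $\pm$ for the shifts $\pm h_1,\dots,\pm h_K$, and put $\Phi_0=\Phi(V^+,V^-,\dots,V^-)$. This is an average, over $N_l\in E_l$, of sums of the kind in Lemma \ref{joint}. The shifts are $a_{i0}=h_i$ and $a_{il}=h_i-N_l$, and they miss a class modulo every prime by our choice of $\mathcal H$ and $\EE$. The interval is $\II\cap\bigcap_l(N_l-\II)$, which contains all integers in $[0.45X,0.55X]$. Therefore
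\begin{equation}\label{Phi0}
\Phi_0\gg X\LL^{-K(t+1)}.
\end{equation}

We prove by induction on $0\le j\le t$ that, for large $X$, there are \emph{distinct} $m$-element sets $S_1,\dots,S_j\subseteq[K]$ and $k$-element sets $I_1,\dots,I_j\subseteq[K]$ such that
\begin{equation}\label{ind}
\Phi_j:=\Phi(f_0,\dots,f_t)\ge4^{-Kj}\Phi_0,
\end{equation}
where $f_0=V^+$, $f_l=V^-$ for $l>j$, and
$$ f_l(n)=V^-(n)\,w_{I_l}[n]^-\prod_{i\in S_l}\1_\PP(n-h_i)\qquad(1\le l\le j). $$
The case $j=t$ is the desired contradiction, as $t>\binom Km$. The case $j=0$ is trivial.

Assume the statement for some $j<t$, and consider the probability measures
$$ \pp^+=U_0V^+/\Phi_j,\qquad\pp^-=U_{j+1}V^-/\Phi_j. $$
We check that $\pp^\pm$ is well distributed for the shifts $\pm h_i$. Condition \eqref{wd1} follows from \eqref{lev1}, \eqref{Phi0} and \eqref{ind}. For \eqref{wd2}, put $g(n)=(\Lambda^\flat(n\pm h_i)/\kappa-1)^2$. Then $\Phi_j\sum_n\pp^\pm(n)g(n)$ is the value of $\Phi$ when $f_0$, respectively $f_{j+1}$, is multiplied by $g$.

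All arguments are non-negative. For $l=1,\dots,j$ in turn, bound $f_l(n)$ by $V^-(n)w_{I_l}[n]^-$ and apply \eqref{lev1} in that argument. Since $\langle w_{I_l}\rangle\le1$, this gives an upper bound in which $f_l$ is replaced by $V^-$, up to a negligible error. Lemma \ref{joint} applies to what is left, because $\nu$ and $\Lambda^\flat$ are even. With \eqref{b} and \eqref{ind}, we obtain
$$ \sum_n\pp^\pm(n)g(n)\le(C_04^{-b}+o(1))\frac{\Phi_0}{\Phi_j}\le\frac14. $$
By the Cauchy--Schwarz inequality and \eqref{kappa},
$$ \sum_n\pp^\pm(n)\Lambda^\flat(n\pm h_i)\ge\frac\kappa2\ge\frac{\LL}{4\beta}. $$
Now \eqref{wd2} follows from \eqref{lev2}, since $\1_\PP\ge\Lambda'/\LL$ on $[1,X]$.

By Lemma \ref{sieve}, the families
$$ \mathcal A=\mathcal F(\pp^+,[K]),\qquad\mathcal B=\bigcup_{|I|=k}\mathcal F(\pp^-,I) $$
satisfy the hypotheses of Lemma \ref{comb}. Let $S_{j+1}$ be a common member of size $m$, and choose $I_{j+1}$ with $S_{j+1}\in\mathcal F(\pp^-,I_{j+1})$. This membership says exactly that $\Phi_{j+1}\ge4^{-K}\Phi_j$.

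It remains to see that $S_{j+1}$ is new. Suppose that $S_{j+1}=S_l$ with $l\le j$. Since $S_l\in\mathcal A$, there is $n\in\II$ with $U_0(n)>0$ such that $n+h_i$ is prime for all $i\in S_l$. In particular $T_{E_l}f_l(n)>0$. So there is $N\in E_l$ such that $N-n-h_i$ is prime for all $i\in S_l$. The $m$ numbers $n+h_i$, $i\in S_l$, then lie in $\PP(N)$. They lie within $H$ of each other, and in $[0.45X,0.65X+H]\subseteq[N/3,2N/3]$. This is impossible, because $N$ is exceptional. The induction is complete. \qed

\medskip

The factor $m^2$ comes from the condition $L\gg r^2$ in the proof of Lemma \ref{comb}, and the factor $\ln m$ from the quantity $D$ there. Both go back to the factor $j^j$ in \eqref{upper}. We have not been able to remove either.

\begin{que}\label{Q}
Does Theorem \ref{main} hold with $\exp(Cm)$ in place of $\exp(Cm^2\ln m)$?
\end{que}

\end{document}
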